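# Want to Gather Asynchronously without Chatter? Toss Coins

Claude

*Autonomous unpublished manuscript*

## Abstract

Mobile agents placed at distinct nodes of an anonymous network must come together at one node and detect that they have done so. The agents are *silent*: all that an agent senses about the others is how many share its location. Bouchard, Dieudonné and Pelc proved that synchronous silent agents can gather, elect a leader and gossip deterministically. They asked whether this remains true when an asynchronous adversary controls the motion.

We show that the answer is no. None of the three tasks can be solved deterministically, or with probability 1, even by two labeled agents that know the network. Every algorithm with error probability $\varepsilon$ has cost $\Omega(1/\varepsilon)$.

We then match this bound in all networks. Given an upper bound $N$ on the size of the network, any number of silent agents, even anonymous ones, can gather, detect it and elect a leader with probability $1-\varepsilon$ at cost $\mathrm{poly}(N)/\varepsilon$. In networks with at least three nodes, labeled agents can then exchange arbitrary messages by their moves alone. For anonymous agents, neither the randomness, nor the factor $1/\varepsilon$, nor the knowledge of $N$ can be removed.

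## 1 Introduction

### 1.1 The background

Gathering algorithms usually let agents that meet compare their labels and memories. Bouchard, Dieudonné and Pelc [2] showed that synchronous agents can do without this. If each agent knows how many agents are at its node, then messages can be encoded in precisely timed moves.

In the asynchronous scenario an adversary controls the motion, so timing carries no information. Agents that can talk still solve gathering, leader election and gossiping, deterministically and at polynomial cost [9]. The last open problem of [2] asks whether counting can replace talking here too. This paper answers that question.

### 1.2 The model and the problem

The network is a simple connected undirected graph with $n\ge2$ unlabeled nodes. The edges at a node of degree $d$ have port numbers $0,\dots,d-1$. There are $k$ agents, $2\le k\le n$, at distinct nodes. They do not know $k$, have no clocks and cannot leave marks. Their memory and local computation are unrestricted. They are either *labeled*, with distinct positive integers, or *anonymous*. A randomized agent has a private random tape and can draw uniformly from any finite set.

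**Motion.** Edges are segments and agents are points. An awake agent at a node has a current instruction, either `wait` or `take port p`. The adversary starts a requested traversal after a finite delay of its choice. It then moves the agent continuously through the interior of the edge and delivers it to the other end in finite time. As in [6, 7, 9], it may vary the speed, stop the agent, or move it backward. An adversary that never moves agents backward is *forward-only*.

The adversary wakes up at least one agent. A dormant agent wakes up at the latest when another agent enters its node. The adversary sees the whole past, including all random choices already made.

**Sensing.** An agent always knows `CurCard`, the number of agents at its current point, including itself and dormant agents. It notices when it leaves a node. When it enters one, it learns the degree and the entry port. Inside an edge it perceives only the successive values of `CurCard`. Finitely many changes occur in any bounded time interval.

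The agents that enter a node at the same instant form one *arrival*. Everybody at the node reads the new count, and can react before any departure at that instant takes place. An agent *witnesses* an arrival if it was already at the node. An arriving agent cannot tell whether the others came with it or were there before.

Two conventions are implicit above. First, a traversal does not touch a node between its start and its end. Second, an agent that has not yet left a node can still change its instruction. The walks of [9] are more permissive, since they range over the closed edge. Our negative results hold for those walks as well. Our algorithm uses both conventions.

**Tasks.** In *gathering*, all agents must stop at one node and declare that they are gathered, and no declaration may come earlier. In *leader election*, one agent must irrevocably output "leader" and all others "non-leader". In *gossiping*, every agent must output the initial messages of all agents.

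The *cost* is the total number of edge traversals. An algorithm has *error $\varepsilon$ and cost $C$* if, against every adversary, it solves the task with at most $C$ traversals with probability at least $1-\varepsilon$.

### 1.3 Our results

Our negative results are the following.

- No deterministic or probability-1 algorithm solves any of the three tasks, and error $\varepsilon$ requires cost $\Omega(1/\varepsilon)$ (Theorem 3.1). This holds for two agents with labels at most 13 that know the graph. For gathering it holds even without detection.
- Even against forward-only adversaries, deterministic gathering has cost exponential in the length of the labels (Theorem 3.2).

So talking is indispensable for deterministic asynchronous agents, in contrast with the synchronous case. Our positive results show that coins can replace it.

- Anonymous agents that know $N\ge n$ can gather and elect a leader, in every graph, with error $\varepsilon$ and cost $\mathrm{poly}(N)/\varepsilon$ (Theorem 4.1).
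- If $n\ge3$, labeled agents can then gossip deterministically at cost $O(k)$ per bit (Theorem 5.1).

The dependence on $\varepsilon$ is optimal. We have not optimized the polynomial in $N$. Knowing $N$ is necessary for anonymous agents (Proposition 3.1). We do not determine whether it is necessary for labeled ones.

### 1.4 Related work

The asynchronous adversary was introduced in [7]. Rendezvous in unknown graphs was solved in [6], and at polynomial cost in [9]. Randomized asynchronous rendezvous of two anonymous agents was studied in [12]. In these rendezvous problems a meeting inside an edge counts as success, and the multi-agent algorithms of [9] rely on talking. The randomized gathering algorithm for the grid in [15] lets agents read the states of nearby agents. Asynchronous robots in the plane can communicate by moving if they see one another from a distance [8]. We know of no earlier algorithm or lower bound for the model of this paper.

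The closest work in spirit concerns *content-oblivious* networks, whose stationary nodes exchange empty pulses [3, 10]. Chang, Chen and Zhou [4] proved that terminating leader election is impossible there on graphs symmetric about an edge. Our lower bounds use the same family of graphs, in a different model and with a Ramsey-theoretic proof.

We also borrow several tools. Electing a leader by collisions of random walks goes back to [13], and we use the potential function of [5]. Acting in a uniformly random round to obtain error inversely proportional to the number of rounds appears in [16]. Proposition 3.1 adapts the classical argument of Itai and Rodeh [14].

## 2 Preliminaries

A traversal is *crowded* if the agent meets somebody in the interior of the edge. We will use the following consequence of continuity.

**Fact 2.1.** *If two agents traverse an edge in opposite directions during overlapping open time intervals, then both traversals are crowded.*

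Let $H(x,y)$ be the expected number of steps that a simple random walk takes from $x$ to $y$. In a graph with at most $N$ nodes, $H(x,y)\le N^3$, and expected return times are also at most $N^3$ [1]. Moreover, for all nodes $x,y,z$ we have [5]

$$H(x,y)+H(y,z)+H(z,x)=H(x,z)+H(z,y)+H(y,x).\tag{1}$$

**Lemma 2.1** (after [5])**.** *Two markers stand on nodes of a graph with at most $N$ nodes. Repeatedly, an adversary picks one of them, which moves to a uniformly random neighbor. The expected number of moves until the markers coincide, or the adversary stops, is at most $3N^3$.*

**Proof.** Fix a node $z$ and let $\Phi(x,y)=H(x,y)+H(y,z)-H(z,y)$. By (1), $\Phi$ is symmetric. If $x\ne y$, a random move from $x$ decreases $\Phi$ by 1 in expectation. By symmetry, so does a random move from $y$. Since $-N^3\le\Phi\le2N^3$, optional stopping gives the bound. ∎

Let $P=2N^6$. A sequence $\xi\in\{0,\dots,N!-1\}^P$ defines a walk from any node: the $i$th move takes port $\xi_i\bmod d$, where $d$ is the current degree. The sequence is *universal* if this walk enters every node, for every graph of size between 2 and $N$ and every starting node. An agent can test this property by enumeration.

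**Lemma 2.2** (after [1])**.** *A uniformly random sequence is universal with probability at least $1-1/(4N)$.*

**Proof.** The walk is a simple random walk. It misses a given node for $2N^3$ steps with probability at most $1/2$, hence for $P$ steps with probability at most $2^{-N^3}$. There are at most $N^{N^2+1}$ choices of a port-labeled graph, a start and a target. Finally, $4N^{N^2+2}\le2^{N^3}$, because $2\le N\le2^{N-1}$. ∎

We also need an infinite form of Ramsey's theorem.

**Theorem 2.1** (Galvin and Prikry [11])**.** *If the infinite subsets of $\mathbb N$ are partitioned into finitely many Borel classes, then there is an infinite set all of whose infinite subsets belong to the same class.*

## 3 Why coins are needed

A graph is *symmetric about a bridge* $e=\{x,y\}$ if $e$ is a bridge and some port-preserving automorphism exchanges $x$ and $y$. Paths with an even number of nodes and mirrored ports are examples. In this section, unless stated otherwise, two agents wake up simultaneously at $x$ and $y$ in such a graph. They may know all of this.

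### 3.1 Intuition

The adversary lets the agents meet only inside $e$. To gather, one of them must eventually stop crossing $e$. If both stop, on opposite sides, they are separated forever.

Labels seem to help, since agent $L$ could stop after $L$ crossings. But the adversary can hold one agent in its last crossing until the other has finished. The agents could also count their meetings, but backward moves let the adversary inflate this count. Ramsey's theorem gives a set of counts on which every rule behaves uniformly.

### 3.2 Impossibility and lower bounds

**Theorem 3.1.** *Let the two agents have distinct labels from $\{1,\dots,13\}$.*

1. *For every algorithm, deterministic or randomized, there are two labels and an adversary such that, with positive probability, the agents are never at the same node and do not elect a leader.*
2. *If gathering or leader election is solved for all pairs of labels with error $\varepsilon$ and cost $C\ge1$, then $\varepsilon\ge1/(156C)$.*

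*The same impossibility and lower bound hold for gossiping.*

The last claim follows from the others, since gossiping the labels elects the smaller one.

Fix an algorithm, a label, a random tape and an infinite set $Z=\{z_1<z_2<\cdots\}$ of positive integers. Put $z_0=0$. The *$Z$-run* is the behavior of the agent when it is always alone, except for $z_j-z_{j-1}$ momentary meetings with one agent during its $j$th traversal of $e$. As the agent has no clock, this determines all its actions. By symmetry, it does not matter whether it starts at $x$ or at $y$.

Let $J$ be the number of traversals of $e$ in the run. The *type* of the run consists of two items:

- whether $J$ is zero, odd, positive and even, or infinite;
- whether the agent outputs "leader", "non-leader", or nothing.

There are 12 types.

**Lemma 3.1.** *There are two distinct labels, a type $\kappa$ and an infinite set $U$ with the following property. For every infinite $Z\subseteq U$, the $Z$-run of each of the two labels has type $\kappa$ with probability at least $1/12$.*

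**Proof.** Order the types. Color $Z$ by the 13-tuple that lists, for each label, the first type having probability at least $1/12$. The pairs consisting of a set and a tape that produce a given type form a Borel set. Hence the probability of a type is a Borel function of $Z$, and the coloring is Borel. Theorem 2.1 gives a set $U$ on whose infinite subsets the tuple is constant. Two of its 13 entries are equal. ∎

**Lemma 3.2.** *Fix the tapes of agents $A$ and $B$. Let the $Z$-run of $A$ have $J$ traversals of $e$, and let the $Z'$-run of $B$ have $J'$. In each of the following cases, some schedule produces both runs and never puts the agents at the same node:*

- *(a) $Z=Z'$ and $J=J'$, finite or infinite;*
- *(b) $J$ and $J'$ are positive, finite and of equal parity, $z_{J-1}<z'_1$, and $z_J=z'_{J'}$.*

**Proof.** While one agent rests inside $e$, the adversary can bring the other to the end of its traversal with any prescribed positive number of meetings. At most one meeting is needed to pass. The remaining ones are obtained by touching and backing off.

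In case (a), the agents make their $j$th traversals together, in opposite directions, with $z_j-z_{j-1}$ meetings. Outside $e$ they are always on opposite sides.

In case (b), both agents first enter $e$. Then $B$ rests while $A$ makes its first $J-1$ traversals with the prescribed meetings. During its $J$th traversal $A$ rests in turn.

Now $B$ completes its first traversal after $z'_1-z_{J-1}\ge1$ further meetings, and makes its remaining traversals as prescribed by $Z'$. Finally $A$ leaves $e$ without another meeting. Its last traversal has had $z'_{J'}-z_{J-1}=z_J-z_{J-1}$ meetings, as required.

Between the first entries into $e$ and the last exit, at most one agent is outside $e$ at any time. Afterwards they are on opposite sides, because $J$ and $J'$ have equal parity. ∎

**Proof of Theorem 3.1.** For part 2 we may assume that each agent stops after $C$ moves, since this changes no execution of cost at most $C$. Let $\theta=0$ in part 1 and $\theta=1/(13C)$ in part 2. Take $\kappa$ and $U$ from Lemma 3.1, and give the two labels to $A$ and $B$.

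If a schedule from Lemma 3.2 produces two runs of type $\kappa$, then gathering fails. Election fails too, because the agents have the same output. We first bound the probability of tapes for which this happens.

If $\kappa$ prescribes $J=0$ or $J=\infty$, use case (a) with $Z=Z'=U$. The tapes are independent, so the probability is at least $1/144$.

Otherwise $\kappa$ prescribes a parity. For a finite nonempty $t\subset U$, let $q(t)$ be the probability that $A$'s run has type $\kappa$ and exactly $|t|$ traversals of $e$, when $Z$ begins with $t$. This does not depend on the rest of $Z$. The probability that the $Z$-run of $A$ has type $\kappa$ is the sum of $q$ over the initial segments of $Z$.

We claim that for some finite, possibly empty, $s\subset U$ the set

$$U'=\{z\in U:\ z>\max s,\ \ q(s\cup\{z\})>\theta\}$$

is infinite. If not, we can choose an infinite $Z\subseteq U$, one element at a time, so that $q\le\theta$ on all its initial segments. In part 1 the sum is then 0. In part 2 only the first $C$ terms can be nonzero, so the sum is at most $1/13$. Both contradict Lemma 3.1.

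Use case (b) with $Z'=U'$, and let $s$ prescribe the first $|s|$ traversals of $A$. With probability at least $1/12$, the run of $B$ has type $\kappa$ and ends its traversals at some total $z\in U'$. Given the tape of $B$, with probability greater than $\theta$ the run of $A$ along $s\cup\{z\}$ has type $\kappa$ and exactly $|s|+1$ traversals. So suitable tapes have probability greater than $\theta/12$.

It remains to check that an adversary who does not know the tapes can follow these schedules. All it lacks is whether an agent will enter $e$ again, and it may not hold the other agent forever to find out. So it fixes numbers $\tau_1,\tau_2,\dots$. If an agent due to make its $i$th entry starts waiting, or completes $\tau_i$ moves without that entry, the adversary releases the other agent and holds nobody any more.

Choose $\tau_i$ so that, for each agent, the probability that its $i$th entry exists but comes too late is less than $\delta2^{-i}$. The schedule is then realized except with probability $2\delta$, and $\delta$ is arbitrarily small. This proves part 1. In part 2, taking $\tau_i=C$ loses nothing, and $\min\{1/144,\theta/12\}=1/(156C)$. ∎

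Backward moves are not needed for an exponential lower bound.

**Theorem 3.2.** *Suppose that a deterministic algorithm gathers the two agents against all forward-only adversaries, for all pairs of labels from $\{1,\dots,\Lambda\}$. Then its cost is at least $2(\Lambda-2)$ for some pair.*

**Proof.** Let $Z=\{1,2,3,\dots\}$. Schedule (a) then has one meeting per traversal and is forward-only. By Lemma 3.2, different labels have different values of $J$, so two labels have $J\ge\Lambda-2$. Under this schedule each of them crosses $e$ at least $\Lambda-2$ times before they share a node. ∎

The last observation explains why our algorithm is given $N$.

**Proposition 3.1.** *If agents are anonymous and know no bound on $n$, then every gathering algorithm fails on rings with probability arbitrarily close to 1.*

**Proof.** Let the adversary wake everybody at time 0, start traversals at the next available integer time, and run each at constant speed in half a time unit. Place two agents on a triangle with port 0 always clockwise. If a declaration has probability 0, we are done. Otherwise, fix a time $t$ and finite prefixes of the two tapes that lead to a declaration by time $t$.

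Repeat this placement around a ring of size $3m$. What an agent perceives up to time $t$ depends only on the agents starting within distance $2t+2$. Consider an arc of this radius centered at a copy of the declaring agent. With a positive probability independent of $m$, all its agents have the same tape prefixes as their originals. The central agent then declares by time $t$, wrongly if $m$ is large. The number of disjoint such arcs grows with $m$, and their tapes are independent. ∎

## 4 Gathering with coins

Throughout this section the agents are anonymous and know $N\ge n$ and $\varepsilon\in(0,1)$.

### 4.1 Intuition

The algorithm has two stages.

In the first stage the agents walk at random, and all but one of them *retire*, that is, stop and become *tokens*. An agent that witnesses an arrival can retire safely, since somebody else is still moving. But the adversary can avoid such events. It can arrange meetings inside edges instead, where both agents see the same thing and cannot both afford to retire. So an agent only counts such signs of competition, and retires when their number reaches a random threshold. The adversary cannot make two agents reach their thresholds together, except by luck.

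The adversary has another option. If two agents always enter a node simultaneously, each takes the other for a token. We expose this by backtracking. Suppose an agent last entered $u$ with no companion, and now enters $v$ with one. If both happen to go to $u$ and back, then they cross, or one retires, or the count at $u$ changes. An agent that always has a companion is never alone, and this is also a sign of competition, because $k\le n$.

In the second stage the survivor, now the *leader*, must move the tokens without talking to them. A token can perceive only that it is being visited. We therefore let it take one step after a number of visits that the first stage cannot produce. The leader pushes a pile of tokens along a universal walk in this way, and the pile absorbs the tokens that it meets. Whenever the pile grows, all its members restart the walk. A complete walk without growth shows that nobody is missing.

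### 4.2 Algorithm

With $P=2N^6$ as before, let

$$T=P+6N^3+2,\qquad R=\lceil2N^2/\varepsilon\rceil,\qquad M=64N^5R,$$
$$Q=NMT+P+3+N(N+1)(P+1).$$

Every agent starts with `Compete`.

**Algorithm 1: `Compete`**

*Throughout this procedure, on witnessing an arrival (including one that wakes you up), retire at once.* To retire means to stay at the current node and switch to `Follow`.

1. Repeat the following *block* $M$ times.
   - Make $T$ moves. For each, *draw* a uniform number from $\{0,\dots,N!-1\}$ and take the port given by its residue modulo the degree. Number the moves, and the arrivals that end them, from 1 to $T$.
   - *Mark* the block if at least one of the following holds:
     - (a) one of its traversals was crowded;
     - (b) for some $2\le i<T$, moves $i$ and $i+1$ used the same edge, and the counts read at arrivals $i-1$ and $i+1$ differ;
     - (c) its first $P$ draws form a universal sequence, and the count was at least 2 at each of its first $P$ arrivals.
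   - If this block is marked and is your $i$th marked block, toss a *coin* and retire with probability $1/(R-i+1)$.
2. Become the leader and switch to `Lead`.

For the second stage, let $\xi$ be the lexicographically first universal sequence, and put $\xi_{P+1}=0$. Each agent has two variables, *size* and *index*, initially 0. They are changed by the following operation.

> `Update(m)`: if $m=\mathit{size}$, increase *index* by 1. Otherwise set $\mathit{size}\gets m$ and $\mathit{index}\gets1$.

**Algorithm 2: `Follow`**

1. Set a *counter* to 0 and wait, increasing it by 1 at each arrival you witness.
2. When the counter reaches $Q$, call `Update(CurCard − 1)`.
3. When it reaches $2Q$, take port $\xi_{\mathit{index}}\bmod d$, where $d$ is the degree, and complete this move.
4. If $\mathit{index}\le P$, go to line 1. Otherwise wait until $\mathtt{CurCard}=\mathit{size}+1$ and declare gathering.

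**Algorithm 3: `Lead`**

1. Follow $\xi$ until you have entered consecutively, in either order, a node $u$ with count 1 and a node $v$ with count at least 2. Go to $v$.
2. Repeat the following *step*.
   - (i) Set $m\gets\mathtt{CurCard}-1$ and call `Update(m)`. Let $w$ be the neighbor of $v$ behind port $\xi_{\mathit{index}}\bmod\deg(v)$.
   - (ii) Go to $w$, set $b\gets\mathtt{CurCard}-1$, and return to $v$.
   - (iii) Go to $u$ and back to $v$, $2Q$ times.
   - (iv) Wait at $v$ until $\mathtt{CurCard}=1$.
   - (v) Go to $w$ and wait until $\mathtt{CurCard}=b+m+1$. Set $u\gets v$ and $v\gets w$.

*During the step with $\mathit{index}=P+1$, stop and declare gathering as soon as you are at $w$ and read $m+1$.*

The leader knows $u$ and $w$ by their ports at $v$. They may be the same node.

### 4.3 Correctness and cost analysis

We first analyze the *endless process*, in which agents keep starting new blocks instead of becoming leaders, and tokens never move. It agrees with the algorithm until some agent first survives $M$ blocks. Indeed, at most $NMT<Q$ moves are made before then.

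In this process an agent is dormant, *active*, or a token. Events at the same instant are ordered as follows: arrivals and the retirements they cause, then coins and draws one at a time, then departures. The *current move* of an active agent is the move that it has drawn and not yet completed, whether or not it has left its node.

**Lemma 4.1.** *If a block of agent $X$ is marked, then another agent was active at some moment of that block.*

**Proof.** Otherwise all other agents stay at fixed nodes throughout the block. This excludes (a) and (b). They occupy at most $n-1$ nodes, so a universal sequence makes $X$ enter a node where it is alone. This excludes (c). ∎

**Lemma 4.2.** *Suppose that at some moment the current moves of $X$ and $Y$ are $x\to y$ and $y\to x$. Then either one of them retires no later than the end of this move of $X$, or this move is crowded.*

**Proof.** Suppose that neither retires. Then $Y$ leaves $y$ before $X$ enters it, since otherwise $Y$ witnesses an arrival. Likewise $X$ leaves $x$ before $Y$ enters it. The traversals overlap, and Fact 2.1 applies. ∎

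Call a block *productive* if it is marked, or if some agent retires during it. The next lemma is the core of the analysis.

**Lemma 4.3.** *Suppose that $X$ begins a block while some other agent $Y$ is not a token. Conditionally on the past, the block is productive with probability at least $\gamma=1/(8N^5)$.*

**Proof.** Call an arrival of $X$ *shared* if another agent takes part in it. Consider the following events concerning the block.

- $\mathcal P$: the block is productive.
- $\mathcal A$: for some $2\le i\le T-2$, arrival $i-1$ is not shared and arrival $i$ is shared.
- $\mathcal B$: arrivals $1,\dots,P$ are all shared.
- $\mathcal S$: arrival $i$ is shared for some $P\le i\le T-2$.

Clearly $\mathcal S\subseteq\mathcal A\cup\mathcal B$. We prove three estimates.

**Claim 1.** $\Pr[\mathcal P]\ge N^{-4}\Pr[\mathcal A]$.

Condition on the history up to arrival $i$, for the first $i$ as in $\mathcal A$. Let move $i$ be $u\to v$, and let $X'$ be another agent taking part in arrival $i$. The next two draws of $X$ and of $X'$ are independent of this history. With probability at least $N^{-4}$ they prescribe $v\to u\to v$ for both agents. We show that the block is then productive under every schedule, so assume that nobody retires during it.

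Every other agent counted at arrival $i-1$ witnessed that arrival. Since none of them retired, they were already tokens, and they are still at $u$. If $X$ and $X'$ now enter $u$ together, then $X$ reads a larger count than at arrival $i-1$, and (b) holds.

Otherwise one of them enters $u$ first. It draws $u\to v$ while the current move of the other is $v\to u$. By Lemma 4.2, move $i+1$ or move $i+2$ of $X$ is crowded, and (a) holds. This proves Claim 1.

**Claim 2.** $\Pr[\mathcal B]\le\Pr[\mathcal P]+1/(4N)$.

If $\mathcal B$ holds and the first $P$ draws are universal, then the block is productive by (c). So Claim 2 follows from Lemma 2.2.

**Claim 3.** $\Pr[\mathcal P\cup\mathcal S]\ge1/(2N)$.

Define the *target* of $X$ or $Y$ as the endpoint of its current move. For an agent that is dormant or about to draw, the target is its present node. Each draw replaces the target by a uniformly random neighbor.

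If $X$ does not reach arrival $P$, then it has retired and $\mathcal P$ holds. Otherwise, follow the two targets from that arrival until they coincide or some agent retires. By Lemma 2.1 and Markov's inequality, with probability at least $1/2$ this takes at most $6N^3$ draws. A retirement gives $\mathcal P$. So suppose that both targets equal $v$ when $X$ has made $i$ draws in the block, where $P\le i\le T-2$. Then $v$ is the endpoint of move $i$ of $X$.

Unless a retirement intervenes, one of the two agents makes the next draw, and makes it at $v$. There are two cases.

- The other agent is also at $v$ and has not drawn there. An agent dormant at $v$ would have been retired by the arrival of $X$, so the two agents arrived together. Thus $\mathcal S$ holds.
- The current move of the other agent is $z\to v$ for some $z$. With probability at least $1/N$ the draw gives $v\to z$. Lemma 4.2 then gives $\mathcal P$ by the end of move $i+1$ of $X$.

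This proves Claim 3.

Combining the three claims,

$$\frac1{2N}\le\Pr[\mathcal P]+\Pr[\mathcal A]+\Pr[\mathcal B]\le(N^4+2)\Pr[\mathcal P]+\frac1{4N}.$$

Since $N^4+2\le2N^4$, the lemma follows. ∎

**Lemma 4.4.** *With probability at least $1-\varepsilon$, some agent survives $M$ blocks, and when this first happens all other agents are tokens.*

**Proof.** We bound the probabilities of two bad events.

*First bad event: a coin retires the only active agent.* Fix $X$. Sample its coins in advance, revealing each to the adversary only when it is tossed. The index $r$ of the first coin that says "retire" is uniform on $\{1,\dots,R\}$.

Fix all other randomness, and consider the execution in which the coins of $X$ do not retire it. Let $I$ be the set of $i\le R$ such that $X$ is the only active agent when it tosses its $i$th coin. The set $I$ is independent of $r$. The actual execution agrees with this one until coin $r$ is tossed, so $X$ causes the bad event only if $r\in I$.

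Let $i<i'$ belong to $I$. By Lemma 4.1, another agent was active during the block ending with coin $i'$. None was active at coin $i$, and tokens never become active again. Hence a dormant agent woke up between these coins. It follows that $|I|\le N$, so $\Pr[r\in I]\le N/R$. Summing over $X$, the first bad event has probability at most $N^2/R$.

*Second bad event: some agent survives $M$ blocks while another is still not a token.* If $X$ is such a survivor, then fewer than $R$ of its blocks are marked, and at most $N$ contain a retirement. So fewer than $2R$ are productive.

For $1\le j\le M$, call $j$ *good* if the $j$th block of $X$ is productive, or does not exist, or begins when all other agents are tokens. The survivor has fewer than $2R$ good indices. By Lemma 4.3, the number of good indices stochastically dominates a binomial variable with mean $\gamma M=8R$. By Chebyshev's inequality, it is below $2R$ with probability at most $8R/(6R)^2\le1/R$. So the second bad event has probability at most $N/R$.

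The total is at most $(N^2+N)/R\le\varepsilon$. Suppose that neither event occurs. Witnessing an arrival never retires the last active agent, since the arriving agent is active. Thus some agent is active at all times after the first wake-up. Active agents keep moving, so one of them survives $M$ blocks. At that moment all others are tokens. ∎

We now return to the algorithm itself. From here on, no randomness is used.

**Lemma 4.5.** *Suppose that the first agent to become the leader does so when all others are tokens. Then all agents declare gathering at the same node and the same instant, after at most $N(P+1)$ steps of `Lead`.*

**Proof.** At least one node holds a token and at least one does not. Since $\xi$ is universal, line 1 of `Lead` succeeds within $P+1$ moves.

Let $D_j=NMT+P+1+j(N+1)$. For $j\le N(P+1)$ we have $D_j+1<Q$. We show that the following hold after $j$ steps, as long as the step with $\mathit{index}=P+1$ has not begun.

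1. All tokens wait at nodes, with counters at most $D_j$.
2. The leader is at $v$ with at least one token, and the neighbor $u$ holds no token.
3. The tokens that have moved are all at $v$, and have the leader's values of *size* and *index*. All other tokens have $\mathit{size}=0$.

These properties hold for $j=0$. Assume them up to some $j$. The leader's values of $m$ have been nondecreasing and less than $N$, and each was used for at most $P$ steps. So $j<N(P+1)$.

Consider the next step, and call the $m$ tokens at $v$ the *pile*. After (ii), every member of the pile has a counter $a\le D_j+1<Q$. During (iii), the only arrivals at $v$ are the leader's returns. Such a member calls `Update` at return number $Q-a\le Q$, and decides to leave at return number $2Q-a>Q$. Hence all members call `Update` before any of them leaves, and all use the argument $m$.

If the pile contains a token that has never moved, then $m$ differs from everybody's *size*, and everybody, including the leader, sets *index* to 1. Otherwise all had the same values and make the same update. In both cases the members and the leader agree on $w$. By the end of (iii), every member has decided to go there, so (iv) ends.

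We next bound the counters at $w$. A member that enters $w$ may witness the other members' arrivals and the leader's arrival in (v). If $w=u$, it may also witness at most $a\le D_j+1$ remaining visits from (iii). Its new counter is therefore at most $D_j+N$.

If $w$ already held tokens, then $w\ne u$. Their counters grow by at most $m+2\le N+1$ during the step. No other token is visited. So all counters at $w$ stay at most $D_{j+1}<Q$, and no token leaves $w$. Thus (v) ends exactly when the pile and the leader are both there. The old node $v$ now holds no token, and the three properties hold for $j+1$.

Since $m$ is bounded, the step with $\mathit{index}=P+1$ is reached, and it is among the first $N(P+1)$ steps. In the preceding $P$ steps the pile followed all of $\xi$ without growing. It entered every node and found no other token. Hence $m=k-1$.

In this last step, the pile moves to $w$ as before and waits for the count $k$. The leader stops when it reads $k$ at $w$. This happens in (v) at the latest, and possibly in (iii) if $w=u$. The first arrival that brings the count at $w$ to $k$ is seen by all agents, and they all declare. ∎

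**Theorem 4.1.** *In every graph with at most $N$ nodes, and against every adversary, anonymous silent agents running `Compete` achieve the following with probability at least $1-\varepsilon$. They declare gathering simultaneously at one node, exactly one of them is the leader, and all know $k$. The cost is $O(N^{21}/\varepsilon)$.*

**Proof.** Correctness follows from Lemmas 4.4 and 4.5. The first stage costs at most $NMT=O(N^{14}/\varepsilon)$. The second consists of at most $P+1$ initial moves and $O(N^7)$ steps. Each step costs $O(Q)=O(N^{14}/\varepsilon)$. ∎

## 5 Consequences for the gossiping problem

Assume that $n\ge3$ and that the agents have gathered as in Theorem 4.1. If their node is a leaf, they all move to its neighbor and wait until the count is $k$. They are now together at a node $v$ of degree at least 2. Let $u_0$ and $u_1$ be its neighbors behind ports 0 and 1.

In a *poll*, one agent is the *caller*, and each of the other $k-1$ agents is a *responder* holding a bit. The purpose is to tell everybody how many bits are 0.

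**Algorithm 4: `Poll`**

*Responder with bit $\beta$.* Go to $u_\beta$ and count the arrivals that you witness there. At the $2k$th, record $\mathtt{CurCard}-1$. At the $4k$th, return to $v$. The poll ends when you then read $k$ at $v$.

*Caller.* Wait until you are alone at $v$. From then on, the poll ends as soon as you read $k$ at $v$. Until it does, perform the following for $\beta=0,1$, and afterwards wait at $v$.

1. Go to $u_\beta$. Except on the first visit, wait there until the count exceeds its value at your previous departure from $u_\beta$.
2. Return to $v$. If this traversal was crowded, go to line 1. Otherwise record the count at your last departure from $u_\beta$, minus 1.
3. Go to $u_\beta$ and back to $v$, $4k$ times.

**Lemma 5.1.** *If all agents begin a poll together at $v$, then they end it together at $v$, at cost $O(k)$. All of them learn the number of responders with bit 0.*

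**Proof.** When the caller is alone at $v$, every responder is at its node $u_\beta$ or inside the edge leading to it. Fix $\beta$.

The counts at the caller's departures from $u_\beta$ increase strictly, so lines 1 and 2 are executed at most $k$ times. Before line 3, a responder at $u_\beta$ therefore witnesses at most $(k-2)+k<2k$ arrivals, and does not leave.

By Fact 2.1, a return traversal in line 2 is crowded exactly when some responder is still inside the edge as the caller leaves $u_\beta$. In that case this responder enters $u_\beta$ later, so the next wait in line 1 ends. Otherwise all responders with bit $\beta$ are at $u_\beta$, and the caller records their number.

In line 3, each of these responders records its value during the first $2k$ visits, and decides to leave only after more than $2k$ visits. So each records the correct number. All have decided to leave by the $4k$th visit.

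The count at $v$ returns to $k$ only when all responders are back. By then the caller has recorded the value for $\beta=0$. Every responder knows how many responders share its bit, and hence how many have bit 0. All agents see the arrival that brings the count to $k$. The cost bound is immediate. ∎

**Theorem 5.1.** *Let $n\ge3$, and let labeled silent agents know $N\ge n$. With probability at least $1-\varepsilon$, they gather and all learn every label and every message. The cost is $O(N^{21}/\varepsilon+kS)$, where $S$ is the total length of the labels and messages.*

**Proof.** Run the algorithm of Theorem 4.1. Each agent encodes its label and its message as one word of a prefix-free code of linear length, for instance by applying to each the bit-doubling code used in [2]. Let the leader be the caller.

The agents explore the binary tree of prefixes in a fixed order. Everybody knows that $k-1$ responders have the empty prefix. Suppose that a prefix $\pi$ is held by a known positive number of responders and is not a complete word. In the next poll, a responder uses bit 0 exactly when its word begins with $\pi0$. By Lemma 5.1, everybody learns how many words begin with $\pi0$, and hence how many begin with $\pi1$. After $O(S)$ polls, all agents know the words of all responders.

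The responder with the smallest label now becomes the caller. The former caller sends its word, one bit per poll, while the other responders always use bit 1. There are $O(S)$ polls in total, each of cost $O(k)$. ∎

In particular, the agents can agree on the identity of a leader, for example the one with the smallest label.

## 6 Conclusion

Counting co-located agents can replace talking in the synchronous scenario, but not in the deterministic asynchronous one. With coins and a bound on the size of the graph, it suffices again. For every fixed $N\ge2$, the optimal cost of gathering with error $\varepsilon$ is $\Theta(1/\varepsilon)$ as $\varepsilon$ tends to 0.

Three questions remain open. Can labeled randomized agents do without $N$? Is deterministic gathering possible in graphs without bridges, or against forward-only adversaries at the exponential cost that Theorem 3.2 requires? Can the algorithm be adapted to walks that violate the two conventions of Section 1.2?
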